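\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pf}{\noindent\textbf{Proof --} }
\newcommand{\epf}{\hfill$\Box$\medskip}

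\begin{document}

\title{\textbf{Weights, Chern characters and families of saturated dg-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a theory of weights for the To\"en--Vezzosi Chern character of a family of saturated dg-categories over a smooth projective variety in characteristic zero. With it we prove that the secondary Chern character of every such family is constant, equal to the Euler characteristic of a fibre. When one fibre comes from geometry, we prove non-commutative forms of Deligne's decomposition and semisimplicity theorems: the Chern character is the de Rham complex of the filtered Gauss--Manin connection, and this connection is semisimple. We also compute the secondary cyclic homology of any smooth variety by finite \emph{secondary de Rham complexes}. This answers two questions of To\"en and Vezzosi, one of them for projective bases only. No Betti realization of dg-categories is used.
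\end{abstract}

\tableofcontents

\section*{Introduction}

The purpose of this paper is to determine the Chern character, and the secondary Chern character, of a family of saturated dg-categories. Both were constructed by To\"en and Vezzosi in \cite{TV}, where their description is left open. We show that they obey laws which, for families of varieties, come from Hodge theory. \\

\noindent\textbf{Two questions --} Let $X$ be a smooth variety over a field $k$ of characteristic zero and $\A$ a family of saturated dg-categories on $X$. Its Chern character $Ch(\A)$ is an $S^1$-equivariant perfect complex on the derived loop space $LX$. From it one extracts the vector bundles $\Hc_n$ of relative periodic cyclic homology, with their Gauss--Manin connection and Hodge filtration. For this reason $Ch(\A)$ is viewed in \cite[\S 4.3]{TV} as the algebraic part of a variation of Hodge structures. A general equivariant complex on $LX$ is, however, more than a filtered connection: every class in $H^3(X,\Omega^{\geq1}_X)$ defines an invertible one whose filtered connection is trivial (Remark \ref{gerbe}).

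A second application of the Chern character gives a class $Ch^{(2)}(\A)$ of degree $0$ in the \emph{secondary cyclic homology}
$$HC^{(2)}_n(X)=\pi_n\big(\Oc(X^{S^1\times S^1})^{h(S^1\times S^1)}\big).$$
Two questions are raised in \cite[\S 4.4]{TV}. The first is to describe $HC_*^{(2)}(X)$ by a secondary de Rham complex. The second is to describe $Ch^{(2)}(\A)$ in terms of the variation of Hodge structures. \\

\noindent\textbf{The main theorems --} Let $\W=\bigoplus\W^{i,j}$ be the de Rham algebra of the de Rham algebra of $X$. It is a bicomplex of vector bundles and differential operators. For $a,b\geq1$ let $\W(a,b)$ be the total complex of the part $i<a$, $j\geq b$. It has finitely many terms, and $\W(1,b)=\Omega_X^{\geq b}$. The first question has an elementary answer.

\begin{thm}\label{tA}
For every smooth variety $X$ there is a natural isomorphism
$$HC^{(2)}_n(X)\simeq\prod_{a,b\leq0}H_{dR}^{2a+2b-n}(X)\ \times\prod_{a,b\geq1}H^{2a+2b-n-1}(X,\W(a,b)).$$
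\end{thm}

The group $HC_0^{(2)}(X)$ is therefore usually larger than the constants. Our main result is that saturated families reach only the constants.

\begin{thm}\label{tB}
Let $X$ be smooth, projective and geometrically connected, and let $\A$ be any family of saturated dg-categories on $X$. Then
$$Ch^{(2)}(\A)=\mathrm{rk}\,\Hc_0-\mathrm{rk}\,\Hc_1\quad\text{in } HC_0^{(2)}(X).$$
\end{thm}

Say that a saturated dg-category $A$ over $k$ is \emph{of geometric type} if there are a smooth projective variety $Y$ and a dg-functor $A\to\Perf(Y)$ which is injective on periodic cyclic homology. Admissible subcategories of $\Perf(Y)$ are examples. The next theorem applies to their algebraic non-commutative deformations.

\begin{thm}\label{tC}
In the situation of Theorem \ref{tB}, assume that the fibre $\A_x$ is of geometric type for one point $x\in X(k)$.
\begin{enumerate}
\item $Ch(\A)$ is equivalent to the de Rham complex of the filtered connection $\Hc_*$. In particular $HP_n(\A/k)\simeq\bigoplus_aH^a_{dR}(X,\Hc_{n+a})$.
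\item The Gauss--Manin connections on $\Hc_0$ and $\Hc_1$ are semisimple.
\end{enumerate}
\end{thm}

\noindent\textbf{The proof in outline --} The double covering of the circle defines an operation $\Psi$ on equivariant complexes on $LX$. Theorem \ref{tB} amounts to saying that $Ch(\A)$ and $\Psi Ch(\A)$ have the same Chern character. For a family of varieties these two objects are isomorphic, through the Adams operations on Hochschild homology. A dg-category has no such operations, and we replace them by three observations.

First, $\Psi Ch(\A)$ is a summand of the Chern character of the symmetric square of $\A$. Over $\Qp$, and after passing to the periodic theory, both objects therefore carry a Frobenius. This gives them weight filtrations with the same irreducible constituents. Second, these constituents belong to the thick subcategory generated by Chern characters of families. This follows from a resolution by Schur functors. Third, the Hochschild complex of that subcategory is built from saturated dg-categories, so it satisfies Hodge-to-de Rham degeneration. This lets us return from the periodic theory to the equivariant one. \\

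\noindent\textbf{Earlier work --} For smooth projective morphisms, Theorem \ref{tC} is due to Deligne \cite{De1,De2}, and so is the use of Frobenius weights to prove such statements \cite{De3}. The Gauss--Manin connection on periodic cyclic homology is Getzler's \cite{Ge}; we use it in the form given by Kaledin \cite{Ka2}. Its relation with loop spaces is studied in \cite{BN,HSS,HSSS}. The closest result for general families that we know is that of Petrov, Vaintrob and Vologodsky \cite{PVV}, who prove regularity and quasi-unipotent local monodromy by reduction modulo $p$. For a single category, Frobenius weights are studied in \cite{Ta} and $p$-adic Hodge theory in \cite{Mt}.

We rely on the comparison theorem of Petrov and Vologodsky \cite{PV}, on \cite{BMS}, and on the theory of weights for $F$-isocrystals that follows from Abe's Langlands correspondence. Proposition \ref{deg} is Kaledin's degeneration theorem \cite{Ka1}, with Mathew's proof \cite{Ma} applied to diagrams. The algebra $\W$ appears in \cite{KS}. \\

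\noindent\textbf{Contents --} Section 1 introduces $\Psi$ and proves degeneration for diagrams. Section 2 proves Theorem \ref{tA}. Section 3 is the theory of weights, and Section 4 deduces Theorems \ref{tB} and \ref{tC} from it. \\

\noindent\textbf{Questions not treated --} We construct neither a rational structure nor a polarization on $\Hc_*$, so the lattice conjecture of \cite{KKP,Bl} is not addressed. In Theorems \ref{tB} and \ref{tC} the base is projective. For an open base our method would need overconvergent versions of the results of Section 3, which we do not prove. \\

\noindent\textbf{Notations --} Indexing is homological and tensor products are derived. Saturated means smooth and proper. A \emph{saturated family} on $X$ is a dualizable idempotent complete $\Perf(X)$-linear category; its dual is its opposite. We write $HC^-=HH^{hS^1}$ and $HP=HH^{tS^1}$, and $u$ is the generator of $H^2(BS^1)$, of degree $-2$. A hat on $HH$, $HP$ or a cotangent complex denotes $p$-completion.

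\section{The Chern character of a family}

This section takes place in characteristic zero. We fix a smooth $k$-variety $X$ of dimension $d$.

\subsection{Equivariant complexes on the loop space}

The sheaf $\Oc_{LX}$ is the free commutative algebra with $S^1$-action on $\Oc_X$. By \cite{TV2} it is $\bigoplus\Omega^j_X[j]$, the action being given by the de Rham differential. Put
$$\C(X)=\Perf(LX)^{hS^1}.$$
This is a $k[u]$-linear stable $\infty$-category. Homotopy fixed points embed it in the category of $u$-complete modules over $\Oc_{LX}^{hS^1}=(\bigoplus\Omega_X^j[j][u],\,u\,d)$.

For a saturated family $\A$, the object $Ch(\A)\in\C(X)$ is the sheaf $U\mapsto HH(\A_U/k)$, and $Ch$ is a symmetric monoidal functor \cite{HSS}. Hence
\begin{equation}\label{hom}
\Hom_{\C(X)}(Ch(\A),Ch(\B))\simeq HC^-(\A^{op}\otimes_X\B/k).
\end{equation}
When $X$ is projective, $\A^{op}\otimes_X\B$ is saturated over $k$.

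The filtration of $\Oc_{LX}$ by the degree of forms induces a finite filtration on each $\E\in\C(X)$, with $\gr^j=\E|_X\otimes\Omega^j_X[j]$. We call it the \emph{Katz--Oda filtration}. Let $\R(\E)$ be the graded $\Oc_X[u]$-module of homotopy sheaves of $(\E|_X)^{hS^1}$. The first differential of the spectral sequence is an operator
$$u\nabla:\R_n\longrightarrow\R_{n-2}\otimes\Omega^1_X,$$
and $\nabla$ is an integrable connection on $\Hc=\R[u^{-1}]$.

For $\E=Ch(\A)$ this is the Gauss--Manin connection. The sheaves $\Hc_n$ are then vector bundles. Kaledin's theorem, applied to the fibres, shows that $\R$ is locally free over $\Oc_X[u]$; it is the Rees module of the Hodge filtration. The first page
$$DR(\R)=\Big(\R\otimes\bigoplus\Omega^j_X[j],\ u\nabla\Big)$$
is again an object of $\C(X)$. It is the de Rham complex meant in Theorem \ref{tC}.

\subsection{Symmetric squares and the operation $\Psi$}

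Let $\rho:S^1\to S^1$ be the squaring map. By the universal property of $\Oc_{LX}$ there is a unique equivariant algebra map $\psi:\Oc_{LX}\to\rho^*\Oc_{LX}$ extending the identity of $\Oc_X$. It is multiplication by $2^j$ on $\Omega^j_X$. Since $2$ is invertible, $\rho^*$ is an equivalence on complexes with $S^1$-action. Thus $\psi$ gives the automorphism of $\Oc_{LX}^{hS^1}$ which is $2^j$ on $\Omega_X^j$ and sends $u$ to $u/2$.

\begin{df}
The autoequivalence $\Psi$ of $\C(X)$ is extension of scalars along $\psi$.
\end{df}

Put $c(n)=(-1)^n2^{\lfloor n/2\rfloor}$, so that $c(n-2)=c(n)/2$. Multiplication by $2^jc(n)$ on $\R_n\otimes\Omega_X^j$ is $\psi$-semilinear and commutes with $u\nabla$. For every $\E$ it defines a horizontal isomorphism
\begin{equation}\label{gamma}
\gamma:\R(\Psi\E)\xrightarrow{\ \sim\ }\R(\E).
\end{equation}

For a saturated family $\A$ let $\A^{(2)}=(\A\otimes_X\A)_{hC_2}$, where the generator $s$ of $C_2$ exchanges the factors. This family is saturated, because $2$ is invertible. Twisting by the sign character is an involution $\epsilon$ of $\A^{(2)}$.

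\begin{prop}\label{sym}
The $(-1)$-eigenspace of $\epsilon$ on $Ch(\A^{(2)})$ is $\Psi Ch(\A)$.
\end{prop}

\pf For a category $B$ with a $C_2$-action, the twisted Hochschild complex $HH(B;s)$ has a natural action of the double cover of the circle. If $C_2$ acts trivially, it is $\rho^*HH(B)$. If $B=A\otimes_kA$ with the exchange of factors, edgewise subdivision identifies it with $HH(A)$ and its usual action. These identifications are compatible with tensor products.

Let $A$ be the restriction of $\A$ to an affine open $\mathrm{Spec}\,R$. The equivariant functors $A\otimes_kA\to A\otimes_RA\to A^{(2)}$, with trivial action on the last term, give a natural equivariant map
$$HH(A)\longrightarrow\rho^*HH(A^{(2)}).$$
It is linear over the map $HH(R)\to\rho^*HH(R)$ induced by $R\otimes_kR\to R$. That map is $\psi$, by the uniqueness of $\psi$. We obtain $\Psi Ch(\A)\to Ch(\A^{(2)})$, and we project to the $(-1)$-eigenspace.

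Both sides are perfect on $LX$, so it suffices to check that this is an equivalence at the closed points of $X$. Over a field we have the usual decomposition
$$HH(B_{hC_2})\simeq HH(B)_{hC_2}\oplus HH(B;s)_{hC_2},$$
on which $\epsilon$ acts by $+1$ and $-1$. Our map is the canonical one from $HH(B;s)$ to the second summand. The group $C_2$ acts on $HH(B;s)$ through the double cover of the circle, hence trivially on homology. So the map is an equivalence. \epf

\subsection{Degeneration for diagrams}\label{spread}

We shall use the following reduction several times. Saturated categories, and saturated families on a variety, commute with filtered colimits of base rings (\cite{To}, and Zariski gluing). Any finite amount of such data over $k$ is therefore defined over a finitely generated subring $R\subset k$, which we may localize. By Cassels' theorem \cite{Ca}, $R$ embeds in $\Zp$ for infinitely many primes $p$.

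Let $\mathcal P(k)$ be the category of presheaves of spectra on the $\infty$-category of saturated dg-categories over $k$, with the Day convolution. On saturated categories $HC^-$ is symmetric monoidal. It extends to a symmetric monoidal colimit preserving functor $HC^-:\mathcal P(k)\to\mathrm{Mod}(k[u])$.

\begin{prop}\label{deg}
For every $M\in\mathcal P(k)$, the $k[u]$-module $HC^-_*(M)$ is torsion free.
\end{prop}

\pf Torsion freeness is stable under filtered colimits, so we may take $M$ compact. Then $M$ is defined over a finitely generated ring $R$. We may assume that $HH_*(M/R)$ is free of total rank $h$ and lies in degrees $[-e,e]$, and that $HP_0$ and $HP_1$ are free. All of these then commute with base change. It suffices to prove that $HP_0\oplus HP_1$ has rank $h$. Embed $R$ in $\Zp$ with $p>e$.

Let $\Lambda$ be the $p$-completion of $THH(\Zp)$, and $T$ that of $THH(M_{\Zp})$. Then $T$ is a perfect $\Lambda$-module and $T\otimes_\Lambda\Zp=HH(M_{\Zp}/\Zp)$, so $T$ is $(-e)$-connective. By B\"okstedt's computation, $\pi_i\Lambda=0$ for $0<i<2p-1$. The fibre of $T\to HH(M_{\Zp}/\Zp)$ is thus $(2p-1-e)$-connective. A basis of $HH_*$ lifts to $\pi_*T$, and $T$ is free. Consequently $THH_*(M_{\Fp})$ is free of rank $h$ over $THH_*(\Fp)=\Fp[\sigma]$.

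For $C$ saturated over $\Fp$ there are natural equivalences \cite[Thm.~3.4 and \S4]{AMN}
$$THH(C)[\sigma^{-1}]\simeq THH(C)^{tC_p}\simeq HP(C/\Fp).$$
They extend to compact objects of $\mathcal P(\Fp)$, and give the required rank. \epf

Applying this to a cone, we see that a functor between saturated categories induces on $HC^-_*$ a map with torsion free cokernel.

\section{Secondary cyclic homology}

Here $X$ is any smooth variety of dimension $d$. We write $u,v$ for the generators attached to the first and second circles.

\subsection{The secondary de Rham complexes}

The sheaf of functions on $X^{S^1\times S^1}$ is the free commutative algebra with torus action on $\Oc_X$. By \cite{TV2}, applied to each circle, it is the free commutative algebra with two anticommuting derivations $d_1,d_2$ of degree $1$ and square zero. In \'etale coordinates $x_1,\dots,x_d$ this algebra is
$$\W=\Oc_X\otimes\Lambda(d_1x_m)\otimes\Lambda(d_2x_m)\otimes\mathrm{Sym}(d_1d_2x_m).$$
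Let $\W^{i,j}$ be the part of degree $i$ in $d_1$ and $j$ in $d_2$. It is a vector bundle, zero unless $i,j\geq0$ and $|i-j|\leq d$. In total complexes we place it in cohomological degree $i+j$.

\medskip
\noindent\textbf{Proof of Theorem \ref{tA} --} The homotopy fixed points are computed by $\W[[u,v]]$ with differential $ud_1+vd_2$. Give the term $\W^{i,j}u^{i-a}v^{j-b}$ the \emph{type} $(a,b)$. Its homological degree is $2a+2b-i-j$, and the differential preserves types. Hence
\begin{equation}\label{types}
HC_n^{(2)}(X)=\prod_{a,b\in\mathbb Z}H^{2a+2b-n}(X,\W^{\geq a,\geq b}).
\end{equation}

In coordinates, the row $(\W^{\bullet,j},d_1)$ is the tensor product over $k$ of $\Omega_X^\bullet$ with the part of degree $j$ of the Koszul complex $\Lambda(d_2x_m)\otimes\mathrm{Sym}(d_1d_2x_m)$. It is therefore exact for $j\geq1$. By symmetry the columns are exact for $i\geq1$.

It follows that $\W^{\geq a,\geq b}$ is quasi-isomorphic to $\Omega^\bullet_X$ if $a,b\leq0$, and is acyclic if exactly one of $a,b$ is positive. If $a,b\geq1$, the exact sequence
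$$0\to\W^{\geq a,\geq b}\to\W^{\geq0,\geq b}\to\W(a,b)\to0$$
has an acyclic middle term. So $\W^{\geq a,\geq b}\simeq\W(a,b)[-1]$. \epf

\subsection{A criterion for constancy}

The ordinary Chern character of $\Perf(LX)$ is equivariant for the first circle. It defines $ch:K_0(\C(X))\to HC_0^{(2)}(X)$, and $Ch^{(2)}(\A)=ch(Ch(\A))$; see \cite[\S4.4]{TV} and \cite[\S6]{HSS}. Below, reduction modulo $v^m$ is taken at the level of complexes.

\begin{lem}\label{crit}
Let $\E\in\C(X)$. Suppose that $ch(\Psi\E)-ch(\E)$ vanishes modulo $v^m$ for every $m$. Then $ch(\E)$ is the locally constant function given by the Euler characteristic of $\E|_X$.
\end{lem}

\pf Let $c_{a,b}$ be the component of $ch(\E)$ of type $(a,b)$. The automorphism induced by $\psi$ multiplies $\W^{i,j}$ by $2^i$, sends $u$ to $u/2$ and fixes $v$. By naturality, $ch(\Psi\E)$ has components $2^ac_{a,b}$.

In type $(a,b)$, reduction modulo $v^m$ is the quotient by $\W^{\geq a,\geq b+m}$. If $b+m\geq\max(1,a+d)$, this subcomplex consists of complete exact rows, so it is acyclic. The hypothesis thus gives $(2^a-1)c_{a,b}=0$, and $c_{a,b}=0$ for $a\neq0$. By Theorem \ref{tA}, the only nonzero factor of $HC^{(2)}_0(X)$ with $a=0$ is $H^0_{dR}(X)$. That component is computed by restriction to points. \epf

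\begin{rmk}\label{gerbe}
\emph{The conclusion fails for general objects of $\C(X)$. Let $I\subset\Oc_{LX}$ be the nilpotent ideal of forms of positive degree. A class $\alpha\in H^3(X,\Omega_X^{\geq1})$ is an element of $\pi_{-1}R\Gamma(X,I)^{hS^1}$. Its exponential is an invertible object of $\C(X)$ with trivial filtered connection. The component of type $(1,1)$ of its Chern character is the image of $\alpha$ under the isomorphism induced by $d_2$.}
\end{rmk}

\section{Weights}

In this section $p$ is an odd prime and $\X$ is a smooth projective $\Zp$-scheme with geometrically connected fibres of dimension $d$. Its generic and special fibres are $X$ and $X_0$. We realize periodic Chern characters in a category $\D$ on which Frobenius acts, and study the objects of $\D$ fixed by Frobenius.

\subsection{Descent}

A saturated family $\B$ on $\X$ is \emph{good} if the homotopy sheaves of $HC^-(\B/\X)$ form a locally free graded $\Oc_\X[u]$-module. Good families are stable under tensor products and opposites. We again write $\Hc_b$ for the homotopy sheaves of $HP(\B/\X)$.

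Cover $X_0$ by finitely many affine opens of $\X$ with \'etale coordinates. Adjoin all $p$-power roots of the coordinates and complete $p$-adically. Let $S^0$ be the product of the resulting rings, and $S^\bullet$ its completed \v Cech nerve over $\X$. The ring $S^0/p$ is perfect, so $\widehat L_{S^0/\Zp}=0$. Each $S^n/p$ is quasiregular semiperfect, and $\widehat L_{S^n/\Zp}[-1]$ is a finite projective module. Put
$$D^n=\widehat{HP}_0(S^n/\Zp),\qquad M_b^n(\B)=\widehat{HP}_b(\B_{S^n}/\Zp).$$

\begin{lem}\label{desc}
Let $\B$ be a good family.
\begin{enumerate}
\item $M_b^\bullet(\B)$ is a cartesian finite projective $D^\bullet$-module, and $M_*^\bullet$ satisfies the K\"unneth formula.
\item $HP(\B/\Zp)\simeq\mathrm{Tot}\,\widehat{HP}(\B_{S^\bullet}/\Zp)$, and $H^a(M_b^\bullet)=0$ for $a>2d$.
\item Inside $M_b^0=\Hc_b\otimes S^0$, the group $H^0(M_b^\bullet)$ consists of the horizontal sections of $\Hc_b$. If $\mathcal L\subset\Hc_b$ is a horizontal subbundle, then $\mathcal L\otimes S^0$ extends to a cartesian submodule of $M_b^\bullet$.
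\end{enumerate}
\end{lem}

\pf We have $\widehat{HH}(S^0/\Zp)=S^0$. For each structure map $S^0\to S^n$ this gives
$$\widehat{HH}(\B_{S^n}/\Zp)\simeq HH(\B_{S^0}/S^0)\otimes_{S^0}\widehat{HH}(S^n/\Zp).$$
Since $\B$ is good, the first factor is equivariantly a sum of shifted finite projective modules with trivial action. The second factor has even homotopy. This proves (1).

The Hochschild--Kostant--Rosenberg filtration of $\widehat{HH}(S^n/\Zp)$ is its double speed Postnikov filtration. It induces a complete Katz--Oda filtration on $\widehat{HP}(\B_{S^n}/\Zp)$, whose spectral sequence degenerates by the same formula. Thus $M_b^\bullet$ has a complete filtration with
$$\gr^jM_b^\bullet=\Hc_b\otimes(\wedge^j\widehat L_{S^\bullet/\Zp})[-j].$$
By flat descent for the cotangent complex \cite[Thm.~3.1]{BMS} and properness, this cosimplicial module computes $R\Gamma(\X,\Hc_b\otimes\Omega^j)[-j]$. Its cohomology lies in degrees $[j,j+d]$ and vanishes if $j>d$. This proves (2).

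The connecting map $H^0(\gr^0)\to H^1(\gr^1)$ goes from $\Gamma(\Hc_b)$ to $\Gamma(\Hc_b\otimes\Omega^1)$. It is induced by the cofibre sequence of cosimplicial spectra $\gr^1\to\Fil^0/\Fil^2\to\gr^0$, whose totalization defines the Gauss--Manin connection. So it is $\pm\nabla$, and the same holds over any open formal subscheme. Since $\Fil^jM_b^\bullet$ has no cohomology below degree $j$, the first assertion of (3) follows.

For the second, the two pullbacks of $\mathcal L\otimes S^0$ to $M^1_b$ agree modulo $\Fil^1$. Suppose they agree modulo $\Fil^j$. Their difference modulo $\Fil^{j+1}$ is a $1$-cocycle of $\mathcal{H}om(\mathcal L,\Hc_b/\mathcal L)\otimes\gr^jD^\bullet$. This complex is zero in degree $0$, so the cocycle vanishes if its class does. For $j=1$ the class is the second fundamental form of $\mathcal L$, which is zero. For $j\geq2$ the group $H^1$ is zero. We conclude by completeness. \epf

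\subsection{The category $\D$}

We use two comparison theorems.
\begin{itemize}
\item For a $\Zp$-linear dg-category $C$, there is a natural equivalence between $\widehat{HP}(C/\Zp)$ and the $p$-completion of $TP(C\otimes\Fp)$ \cite[Thm.~1]{PV}. It is given there by a zigzag of lax symmetric monoidal transformations.
\item For a quasiregular semiperfect $\Fp$-algebra $S$, the ring $TP_0(S)$ is the Nygaard completion of $A_{crys}(S)$, compatibly with Frobenius. Modulo $p$, the Nygaard filtration is the divided power filtration \cite[Thms.~8.14 and 8.17]{BMS}.
\end{itemize}
For $\Fp$-linear categories the map $can:TC^-\to TP$ becomes an equivalence after inverting $p$. When $THH$ is bounded below, the cyclotomic Frobenius composed with $can^{-1}$ is thus a lax monoidal endomorphism $\varphi$ of $TP[1/p]$. It acts on $TP_{2j}(\Fp)[1/p]$ by $p^{-j}$.

Put $A^\bullet=A_{crys}(S^\bullet/p)$, and let $\nu:A^\bullet\to D^\bullet$ be the completion map. Frobenius sends the $j$-th step of the Nygaard filtration into $p^jA^\bullet$. It therefore extends to a map $f:D^\bullet\to A^\bullet$, with $f\nu=\varphi$ and $\nu f=\varphi$. In degree $0$ both $\nu$ and $f$ are isomorphisms.

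An \emph{isocrystal} will be a coherent crystal on $X_0/\Zp$ up to isogeny. Crystals are equivalent to cartesian $p$-complete $A^\bullet$-modules, and these modules compute crystalline cohomology \cite[\S2.4]{Dr}.

\begin{lem}\label{isoc}
The functor $N\mapsto\nu^*N[1/p]$, from isocrystals to cartesian finite projective $D^\bullet[1/p]$-modules, is an exact tensor functor which preserves cohomology. It is fully faithful, and its image is stable under extensions.
\end{lem}

\pf Isocrystals are locally free after inverting $p$, which gives exactness and compatibility with tensor products and duals. To compare cohomology, take $N$ without $p$-torsion and reduce modulo $p$. The map $N/p\to\nu^*N/p$ is completion for the divided power filtration. The graded pieces $N/p\otimes\wedge^jL[-j]$ satisfy descent, and so does crystalline cohomology. Hence so does each step of the filtration. By the filtered Poincar\'e lemma \cite[Thm.~7.2]{BO}, the $j$-th step has cohomology $R\Gamma(X_0,N/p\otimes\Omega^{\geq j})$, which is zero for $j>d$. Completion therefore does not change cohomology. The last assertions follow from the cases of $H^0$ and $H^1$. \epf

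We identify isocrystals with their images. Put $\mathbb T^\bullet=TP(S^\bullet/p)[1/p]$.

\begin{df}
Let $\D$ be the category of cartesian $\mathbb T^\bullet$-modules $E$ such that each $\pi_bE$ is an isocrystal. A \emph{Frobenius structure} on $E$ is an equivalence $\varphi^*E\simeq E$.
\end{df}

By Lemma \ref{isoc}, $\D$ is stable, idempotent complete and rigid. The functor $\pi_*$ is a conservative tensor functor to $2$-periodic graded isocrystals. We call a morphism \emph{injective} or \emph{surjective} if it is so on $\pi_*$. There is a spectral sequence
\begin{equation}\label{ss}
H^a_{crys}\big(X_0,\mathcal{H}om(\pi_*E,\pi_*E')_b\big)\ \Longrightarrow\ \pi_{b-a}\Hom_\D(E,E'),\qquad 0\leq a\leq2d,
\end{equation}
compatible with composition. Here $\mathcal{H}om(-,-)_b$ denotes maps of degree $b$ commuting with periodicity. In particular, a composite of $2d+1$ morphisms which are zero on $\pi_*$ is zero.

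\begin{prop}\label{real}
For a good family $\B$, the module $E(\B)=TP(\B_{S^\bullet/p})[1/p]$ belongs to $\D$ and has a natural Frobenius structure. The functor $E$ is symmetric monoidal, and
$$\Hom_\D(E(\B),E(\B'))\simeq HP\big((\B^{op}\otimes_\X\B')_{\Qp}/\Qp\big).$$
Morphisms $\pi_*E(\B)\to\pi_*E(\B')$ are the same as horizontal morphisms $\Hc_*(\B)\to\Hc_*(\B')$ on $X$.
\end{prop}

\pf By \cite{PV} and Lemma \ref{desc}(1), $E$ is symmetric monoidal and $\pi_bE(\B)=M_b^\bullet[1/p]$. The map $\varphi^*E(\B)\to E(\B)$ is a monoidal transformation between monoidal functors on a rigid category, hence an equivalence. Therefore
$$M_b^\bullet[1/p]\simeq\varphi^*M_b^\bullet[1/p]=\nu^*(f^*M_b^\bullet)[1/p].$$
Since $f^*M_b^\bullet$ is a locally free crystal, $E(\B)$ lies in $\D$. The other assertions are Lemma \ref{desc}(2) and (3) for $\B^{op}\otimes\B'$. The bound on $H^a$ allows us to invert $p$ before totalizing. \epf

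\subsection{The weight filtration}

Fix $\iota:\overline{\mathbb Q}_p\simeq\mathbb C$. Weights and purity will mean $\iota$-weights and $\iota$-purity. We extend scalars to a finite extension of $\Qp$, enlarged when necessary. The following facts hold for $F$-isocrystals on a smooth projective geometrically connected variety over a finite field.
\begin{itemize}
\item[(W1)] An absolutely irreducible $F$-isocrystal is pure \cite{Ab1,AE,Ke}.
\item[(W2)] If $P$ is pure of weight $w$, then $H^a_{crys}(P)$ is pure of weight $w+a$, and the isocrystal underlying $P$ is semisimple. Every $F$-isocrystal has a filtration with pure graded pieces of increasing weights (\cite[\S4]{AC}, together with (W1)).
\item[(W3)] The isocrystal underlying an $F$-isocrystal of rank one has finite order \cite[Lem.~6.1]{Ab2}.
\end{itemize}

An object $E$ with a Frobenius structure is \emph{pure of weight $w$} if each $\pi_bE$ is pure of weight $w-b$. Pure objects are stable under shifts, tensor products and duals.

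\begin{lem}\label{pure}
\begin{enumerate}
\item If $E,E'$ are direct summands of pure objects, then (\ref{ss}) degenerates. In particular every morphism $\pi_*E\to\pi_*E'$ lifts to $\D$.
\item Every pure $F$-isocrystal $P$ is $\pi_0$ of a pure object with $\pi_1=0$.
\end{enumerate}
\end{lem}

\pf (1) We may take $E,E'$ pure, of weights $w,w'$. The terms of (\ref{ss}) of total degree $n$ are pure of weight $w'-w-n$. The differentials commute with Frobenius, so they vanish.

(2) We lift $P$, with its Frobenius, along the Postnikov tower of $\tau_{\geq0}\mathbb T^\bullet$. Suppose this is done over $\tau_{[0,2j-2]}\mathbb T^\bullet$. The next stage is a square zero extension by $D^\bullet[1/p](j)[2j]$. The obstruction to lifting the module is a Frobenius invariant class in $H^{2j+2}_{crys}(\mathcal{E}nd\,P)(j)$. This space has weight $2$, so the class is zero. Isomorphism classes of lifts form a torsor under $H^{2j+1}_{crys}(\mathcal{E}nd\,P)(j)$, which has weight $1$. Frobenius acts on this torsor by an affine map whose linear part does not have the eigenvalue $1$. It thus has a fixed point, and the Frobenius structure lifts. We pass to the limit and extend scalars to $\mathbb T^\bullet$. \epf

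\begin{thm}\label{wt}
Let $E\in\D$ have a Frobenius structure. There is a finite sequence of injective morphisms $0=E_0\to E_1\to\dots\to E_m=E$ whose cones are pure.
\end{thm}

\pf We use induction on the rank of $\pi_0E\oplus\pi_1E$. Give a constituent of $\pi_bE$ of weight $t$ the normalized weight $t+b$. Let $P\subset\pi_*E$ be the part of smallest normalized weight, given by (W2). By Lemma \ref{pure}(2), applied to each parity, there is a pure object $\widetilde P$ with $\pi_*\widetilde P=P$.

Consider (\ref{ss}) for $\Hom(\widetilde P,E)$. Its terms of total degree $n$ have weights $\geq-n$. The inclusion of $P$ has degree $0$ and weight $0$, so it is a permanent cycle. Choose a lift $g:\widetilde P\to E$ in the part of weight $0$.

The groups $H^a_{crys}(\mathcal{H}om(P,\pi_*E/P)_a)$ have positive weights. Hence the part of weight $0$ of $H^a_{crys}(\mathcal{H}om(P,\pi_*E)_a)$ is the image of $H^a_{crys}(\mathcal{H}om(P,P)_a)$. The spectral sequence for $\End(\widetilde P)$ degenerates. It follows that composition with $g$ maps $\pi_0\End(\widetilde P)$ onto the part of weight $0$ of $\pi_0\Hom(\widetilde P,E)$.

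In particular, the Frobenius transform of $g$ is $g\alpha$ for some $\alpha\in\pi_0\End(\widetilde P)$. This $\alpha$ is the identity on $P$, so it is invertible. Compose the Frobenius structure of $\widetilde P$ with $\alpha$. Then $g$ commutes with Frobenius up to homotopy, and its cone acquires a Frobenius structure. The cone has homotopy $\pi_*E/P$, and the induction hypothesis applies to it. \epf

\subsection{Subquotients}

Let $\D'\subset\D$ be a thick subcategory which contains the unit and is stable under tensor products and duals. We show that Theorem \ref{wt} does not lead out of $\D'$. The next lemma combines a form of Cramer's rule, as in the Buchsbaum--Rim complex, with the usual ghost argument.

\begin{lem}\label{cramer}
Let $E\in\D$. Suppose there are a surjection $G'\to E$ and an injection $E\to G$ with $G,G'\in\D'$. Then $E\in\D'$.
\end{lem}

\pf Let $K$ be the fibre of $G'\to E$. It injects into $G'$. We first construct a surjection onto $K$ from an object of $\D'$.

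A fibre of $\pi_*E$ is a finite dimensional super vector space, so $E$ is killed by some Schur functor \cite[\S1]{De4}. Choose a partition $\lambda$ of minimal size with $S_\lambda E=0$. Remove one box to obtain $\mu$; then $S_\mu E\neq0$. The Pieri map gives a composite
$$S_\lambda G'\longrightarrow G'\otimes S_\mu G'\longrightarrow G'\otimes S_\mu E\longrightarrow G'\otimes S_\mu G,$$
and hence a morphism $h:S_\lambda G'\otimes(S_\mu G)^\vee\to G'$. By naturality of the Pieri map, the composite of $h$ with $G'\to E$ factors through $S_\lambda E\otimes(S_\mu G)^\vee=0$. Thus $h$ lifts to $K$.

We check on a fibre that the lift is surjective. Write the fibre of $\pi_*G'$ as $U\oplus V$, where $U$ and $V$ are the fibres of $\pi_*K$ and $\pi_*E$. By the branching rule, the part of $S_\lambda(U\oplus V)$ which is linear in $U$ contains $U\otimes S_\mu V$. By Frobenius reciprocity, the first two arrows above map this summand isomorphically onto $U\otimes S_\mu V$. The space $S_\mu V$ is nonzero and injects into the fibre of $\pi_*S_\mu G$. So the image of $h$ contains $U$.

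Thus $K$ satisfies the hypothesis of the lemma. Iterating, we obtain triangles $K_{n+1}\to G_n\to K_n$ with $K_0=E$ and $G_n\in\D'$, in which $K_n\to K_{n+1}[1]$ is zero on $\pi_*$. The composite $E\to K_{2d+1}[2d+1]$ is therefore zero. So $E$ is a summand of its fibre, which is a finite extension of the $G_n[n]$. \epf

\begin{cor}\label{K0}
Let $E,E'\in\D'$ admit Frobenius structures, and suppose $\pi_*E\simeq\pi_*E'$ as graded isocrystals. Then $[E]=[E']$ in $K_0(\D')\otimes\mathbb Q$.
\end{cor}

No compatibility of the isomorphism with Frobenius is assumed.

\medskip
\pf By restriction of scalars, we are free to extend the coefficient field. Call an object \emph{elementary} if it is a summand of a pure object and its graded isocrystal is irreducible. By Lemma \ref{pure}(1), an elementary object is determined by its graded isocrystal. Every pure object is a sum of elementary ones: its isocrystal is semisimple by (W2), and idempotents lift along the surjection $\pi_0\End(E)\to\End(\pi_*E)$, whose kernel is nilpotent.

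Let $Q$ be elementary and suppose it injects into an object $G$ of $\D'$. We claim that $Q\in\D'$. After a shift, $\pi_1Q=0$ and $N=\pi_0Q$ is irreducible, of rank $r$ say. Frobenius permutes the finitely many constituents of an $F$-isocrystal, so some power of it fixes $N$. By (W3), applied over a finite extension of $\Fp$, $\det N$ has finite order $m$. Then
$$N^\vee\simeq\wedge^{r-1}N\otimes(\det N)^{m-1}$$
is a summand of $N^{\otimes(rm-1)}$. Lemma \ref{pure}(1) gives injections $Q^\vee\to Q^{\otimes(rm-1)}\to G^{\otimes(rm-1)}$. Dualizing, we get a surjection onto $Q$ from an object of $\D'$. Lemma \ref{cramer} proves the claim.

Now apply Theorem \ref{wt} to $E$. The claim shows that $E_1$ lies in $\D'$, and therefore so does $E/E_1$. Inductively the whole filtration lies in $\D'$. Thus $[E]$ is the sum of the classes of the elementary objects attached to the Jordan--H\"older constituents of $\pi_*E$. The same holds for $E'$. \epf

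\section{Proofs of the main theorems}

Let $X$ and $\A$ be as in Theorem \ref{tB}, and put $\E=Ch(\A)$. By \S\ref{spread}, a statement insensitive to extension of the base field may be proved in the following situation: $k=\Qp$, the variety $X$ has a model $\X$ as in Section 3, and $\A$ extends to $\X$ in such a way that $\A$ and $\A^{(2)}$ are good.

In that situation put $E=E(\A)$, and let $E^-$ be the $(-1)$-eigenspace of $\epsilon$ on $E(\A^{(2)})$. Both have Frobenius structures, since $\epsilon$ is an automorphism of the family. By Propositions \ref{sym} and \ref{real}, the horizontal isomorphism $\gamma$ of (\ref{gamma}) gives
\begin{equation}\label{same}
\pi_*E^-\simeq\pi_*E.
\end{equation}

\subsection{The secondary Chern character}

\noindent\textbf{Proof of Theorem \ref{tB} --} Each factor in Theorem \ref{tA} commutes with field extensions, so we may work in the situation above. Let $\mathfrak S$ be the set of finite tensor products of copies of $\A$, $\A^{(2)}$ and their opposites. It is the set of objects of a category enriched in saturated dg-categories over $k$, with mapping objects $\B^{op}\otimes_X\B'$.

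Let $\T\subset\C(X)$ be the thick subcategory generated by the $Ch(\B)$ for $\B\in\mathfrak S$. It contains $\E$ and $\Psi\E$. Let $\D'\subset\D$ be the thick subcategory generated by the $E(\B)$. By (\ref{hom}), $\T$ is Morita equivalent to the category obtained from $\mathfrak S$ by applying $HC^-$ to the mapping objects. By Proposition \ref{real}, the same holds for $\D'$ with $HP$. So $\D'$ is the idempotent completion of $\T[u^{-1}]$, and $\E,\Psi\E$ correspond to $E,E^-$. By (\ref{same}) and Corollary \ref{K0}, the class
$$\delta=[\Psi\E]-[\E]\in K_0(\T)$$
has zero image in $K_0(\D')\otimes\mathbb Q$.

For $m\geq1$ consider the $k[u]$-module
$$Q_m=HH(\T/k[u])^{hS^1}/v^m,$$
where the circle, with generator $v$, is the one acting on this Hochschild complex. The functor $(-)^{hS^1}/v^m$ is a finite limit, so it commutes with inverting $u$. Hence $Q_m[u^{-1}]$ is the same construction for $\D'$. The Chern character of $\delta$ in $\pi_0Q_m$ is therefore $u$-torsion.

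On the other hand, form the cyclic bar construction of the enriched category $\mathfrak S$ in $\mathcal P(k)$, and apply the same finite limit. Since $HC^-$ is symmetric monoidal and preserves colimits, it sends the resulting object to $Q_m$. By Proposition \ref{deg}, $\pi_*Q_m$ has no $u$-torsion. So the Chern character of $\delta$ vanishes in $\pi_0Q_m$.

Finally, the functor $\T\otimes_{k[u]}k\to\Perf(LX)$ is equivariant for the first circle. It induces a map
$$Q_m\longrightarrow\Oc(X^{S^1\times S^1})^{h(S^1\times S^1)}/v^m$$
compatible with Chern characters. Thus $ch(\Psi\E)-ch(\E)$ vanishes modulo $v^m$ for all $m$, and Lemma \ref{crit} gives the theorem. \epf

\subsection{Decomposition and semisimplicity}

Assume now that $\A_x$ is of geometric type. We include $x$, $Y$ and the functor $\A_x\to\Perf(Y)$ in the data which extend over $\Zp$.

\begin{lem}\label{geom}
The objects $E$ and $E^-$ are pure of weight $0$.
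\end{lem}

\pf Let $x_0$ and $Y_0$ be the reductions of $x$ and $Y$. The group $TP_b(Y_0)[1/p]$ has a finite filtration whose graded pieces are subquotients of the $H^{2j-b}_{crys}(Y_0)(j)[1/p]$ \cite{BMS}. It is pure of weight $-b$ by \cite{KM}.

The fibre of $\pi_bE$ at $x_0$ is $TP_b(\A_{x_0})[1/p]$. By \cite{PV} and the hypothesis, it injects into $TP_b(Y_0)[1/p]$. For $E^-$ we use the functors
$$\A_x^{(2)}\longrightarrow\Perf([Y^2/C_2])\longrightarrow\Perf(Y\times BC_2)=\Perf(Y\sqcup Y),$$
the second being restriction to the diagonal. On the $(-1)$-eigenspaces of $HP$, the first induces the given injection and the second induces the automorphism $\psi$ of $HP(Y)$, by the proof of Proposition \ref{sym}. So the fibre of $\pi_bE^-$ at $x_0$ also has weight $-b$.

By (W1), the weight of each irreducible constituent can be read at $x_0$. \epf

\noindent\textbf{Proof of Theorem \ref{tC}(1) --} We first show that $\gamma$ is induced by a morphism $\Psi\E\to\E$. This says that a vector lies in the image of a linear map, so we may work over $\Qp$. By Lemmas \ref{geom} and \ref{pure}(1), $\gamma$ lifts to a morphism $E^-\to E$. By Proposition \ref{real}, $u^r\gamma$ then lifts to $\C(X)$ for some $r$.

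Put $\B=(\A^{(2)})^{op}\otimes_X\A$. The cokernel of $HC^-_*(\B/k)\to HC^-_*(\B_x/k)$ is torsion free by Proposition \ref{deg}. Using (\ref{hom}), we find a morphism $\Psi\E\to\E$ which induces $\gamma$ at $x$. It induces $\gamma$ everywhere, because a horizontal section is determined by one value. In particular it is an equivalence.

We return to the field $k$. We have found a $\psi$-semilinear automorphism of $\E$ which acts on $\R_n$ by $c(n)$. The object $DR(\R)$ has one too, equal to $2^jc(n)$ on $\R_n\otimes\Omega_X^j$. Together they define a $k$-linear automorphism $\theta$ of $\mathbb H=\Hom_{\C(X)}(DR(\R),\E)$, which preserves the Katz--Oda filtration.

Let $\mathcal F_n$ be the sheaf of $\Oc_X[u]$-linear endomorphisms of $\R$ of degree $n$. The group $\pi_i\gr^j\mathbb H$ is finite dimensional, and is computed by a spectral sequence from the groups $H^{n+j-i}(X,\mathcal F_n\otimes\Omega_X^j)$. On $\mathcal F_n\otimes\Omega_X^j$, the eigenvalues of $\theta$ are negative rational numbers if $n$ is odd, and equal $2^{j+n/2}$ if $n$ is even. So the generalized eigenspace of $\theta$ for the eigenvalue $1$ in $\pi_i\gr^j\mathbb H$ is
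$$H^{-j-i}(X,\mathcal F_{-2j}\otimes\Omega_X^j).$$
For $i=j=0$ it contains the identity of $\R$. The obstructions to lifting the identity to $\pi_0\mathbb H$ lie in subquotients of these spaces with $i=-1$ and $j\geq1$. For $j\geq2$ the spaces are zero. For $j=1$ the obstruction is the commutator of the identity with $u\nabla$, which is zero.

We obtain a morphism $DR(\R)\to\E$ inducing the identity on $\R$, hence an equivalence. The formula for $HP_n(\A/k)$ follows by taking global sections and inverting $u$. \epf

\noindent\textbf{Proof of Theorem \ref{tC}(2) --} Let $\mathcal L\subset\Hc_b$ be a horizontal subbundle. The existence of a horizontal retraction is insensitive to field extensions. We may therefore work over $\Qp$ and assume that $\mathcal L$ extends to a horizontal subbundle on $\X$. By Lemma \ref{desc}(3) it defines a cartesian submodule $L$ of $M=M_b^\bullet(\A)$.

The $F$-isocrystal $f^*M[1/p]$ is pure by Lemma \ref{geom}. By (W2), its underlying isocrystal has a projector $e$ with image $f^*L[1/p]$. Consider the maps of finite dimensional vector spaces
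$$\End(M[1/p])\xrightarrow{\ f^*\ }\End(f^*M[1/p])\xrightarrow{\ \nu^*\ }\End(\varphi^*M[1/p])\simeq\End(M[1/p]).$$
Both are injective, since $f$ and $\nu$ are isomorphisms in cosimplicial degree $0$. So both are bijective, and $e=f^*g$ for some $g$. Looking again in degree $0$, we see that $g$ is a projector with image $L[1/p]$. By Proposition \ref{real}, it is a horizontal projector of $\Hc_b$ with image $\mathcal L$. \epf

\end{document}
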